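\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hr}{\hat\rho}

\begin{document}

\begin{center}
{\large\bf Exact finite-size scaling of the Ruelle pressure\\
and the onset of localization in Lorentz lattice gases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Ruelle pressure $\psi(\beta)$ of a Lorentz lattice gas on $L^d$ sites is known to approach a limit that is independent of the density of scatterers. Here the leading correction to this limit is determined, with its exact constant, in every dimension and for every $\beta\ne1$. For $\beta<1$ it is of order $(\ln L)^{-2/d}$ and is set by the largest ball of scatterers. For $\beta>1$ it is of order $(\ln L)^{-1}$ and is set by a bundle of parallel empty channels between two optimal mirrors. The longest empty segment with its two end scatterers never gives the right constant, and the best bundle can have more than one channel.

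For $d\le3$ we also prove that the region around $\beta=1$ in which trajectories are extended has width $L^{-(4-d)/2}$, up to logarithmic factors. This is smaller by a power of $L$ than the original estimates for this model. For $d\ge4$ the width is at least an inverse power of $\ln L$.
\end{abstract}

\section{Introduction}

Transport in a non-equilibrium system can be related to the chaotic properties of its microscopic motion \cite{GN}. In the thermodynamic formalism \cite{Ruelle} these properties are generated by one function, the Ruelle pressure. It is the growth rate of a sum over trajectories, each weighted by its probability raised to a power $\beta$.

Appert, van Beijeren, Ernst and Dorfman \cite{ABED0,ABED} applied the formalism to the Lorentz lattice gas (LLG), in which a particle moves among random scatterers of density $\rho$. They showed that, as the size $L$ grows, the pressure $\psi_L$ tends to the pressure $\ln W$ of the fully occupied lattice if $\beta<1$, and to zero if $\beta>1$. Their lower bounds come from the largest cube of scatterers and from the longest empty segment. Their upper bounds do not depend on $L$. Since the lower bounds converge only logarithmically, this leaves open a correction that is substantial at any realistic size. By comparing trial states they also estimated the width of the region around $\beta=1$ in which trajectories are extended. They found $(L\ln L)^{-1}$ for $d=1$ and an inverse power of $\ln L$ for $d>1$.

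Later Appert and Ernst \cite{AE} gave perturbative and numerical evidence that in one dimension the largest cluster determines the branch $\beta<1$. Van Beijeren and Dorfman \cite{BD} considered the continuous Lorentz gas. For $d=3$ they argued heuristically that Gaussian density fluctuations already trap the trajectories at $|1-\beta|\sim L^{-1/2}$. Rigorous results exist for the related problem of ordinary diffusion among traps. There the optimal trap-free region is a ball \cite{DV,Sz}, and for weak traps four is a critical dimension \cite{MW}. These results do not cover the LLG, where the disorder also determines the motion, and where the particle crosses empty regions ballistically.

In this paper we prove that
\begin{align}
\psi_L&=\ln W-\big(\Delta\lambda_d+o(1)\big)\left(\frac{|\ln\rho|}{d\ln L}\right)^{2/d} &&(\beta<1),\label{res1}\\
\psi_L&=-\big(\sigma+o(1)\big)\,\frac{|\ln(1-\rho)|}{d\ln L} &&(\beta>1).\label{res2}
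\end{align}
Here $W$ and $\Delta$ are given in (\ref{WD}), and $\lambda_d$ is the lowest Dirichlet eigenvalue of minus the Laplacian in the ball of unit volume. The constant $\sigma$, defined in (\ref{sigma}), is independent of $\rho$. Equation (\ref{res1}) is the counterpart of the results for traps. Equation (\ref{res2}) has a different origin. It rests on an inequality which shows that no network of free paths confines the particle better than a bundle of parallel ones of the same total length.

We then show that for $d\le3$ localization sets in at $|1-\beta|=L^{-(4-d)/2}$, up to logarithmic factors. This corrects the estimates of \cite{ABED} and establishes, on the lattice, the exponent predicted in \cite{BD}.

Sections 2 and 3 define the models and the pressure. Sections 4 and 5 prove (\ref{res1}) and (\ref{res2}), and section 6 evaluates the constants. Sections 7 to 9 treat the neighborhood of $\beta=1$.

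\section{Lattice models}

Each of the $V=L^d$ sites of a cubic lattice carries a scatterer with probability $\rho\in(0,1)$, independently of the others. We put $\hr(r)=1$ if $r$ is occupied and $\hr(r)=0$ otherwise, and write $\bar\rho$ for the spatial mean of $\hr$. A state $x$ of the particle is a directed bond. We say that $x$ is \emph{at} the site it points to, and write $\bar x$ for the reversed bond. Functions of sites are regarded as functions of states in this way.

At an empty site the particle goes straight on. At a scatterer it is transmitted with probability $p$, reversed with probability $q$, and deflected into each perpendicular direction with probability $s$. Thus $p+q+2(d-1)s=1$, and we assume $p,q,s>0$. For $d=1$ all terms describing deflections are absent. In a mixed random walk (MRW) each site independently receives one of finitely many types of scatterer, each with its own $p,q,s$.

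A \emph{link} is the segment between two consecutive scatterers on a lattice line. Its length is the number of its bonds.

Unless stated otherwise the system is closed, that is, periodic. The open system is obtained by keeping only the states inside the cube.

\section{Thermodynamic formalism}

Let $T(x,x')$ be the probability of the step $x\to x'$ raised to the power $\beta$, with zero entries left at zero. The partition function is $Z(t|x)=\sum_{x'}T^t(x,x')$. The pressure of a configuration is $\psi_L=\ln\Lambda$, where $\Lambda$ is the largest eigenvalue of $T$. As in \cite{ABED} we put $a=p^\beta$, $b=q^\beta$, $c=s^\beta$ and
\begin{equation}
W=a+b+2(d-1)c,\qquad \Delta=\frac1{2d}\,\frac{a+(d-1)c}{b+(d-1)c}.\label{WD}
\end{equation}
Then $W>1$ for $\beta<1$ and $W<1$ for $\beta>1$. We can write
\begin{equation}
T=e^{v\hr}P,\qquad v=\ln W,\label{TP}
\end{equation}
where $P$ is the doubly stochastic matrix of the LLG with parameters $a/W$, $b/W$, $c/W$. So the weight of a trajectory with $n$ collisions is $W^n$ times its probability under $P$, and $\Lambda$ lies between $1$ and $W$.

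Let $h\ge0$ be a right eigenvector, $Th=\Lambda h$. Since $T(x,x')=T(\bar x',\bar x)$, the function $\tilde h(x)=h(\bar x)$ is a left eigenvector. When $T$ is irreducible, the trajectories that dominate $Z$ form a Markov chain $P^h$ with invariant distribution $\mu$:
\begin{equation}
P^h(x,x')=\frac{T(x,x')h(x')}{\Lambda h(x)},\qquad
\mu(x)=\frac{h(x)\tilde h(x)}{\langle h,\tilde h\rangle}.\label{mu}
\end{equation}
Scalar products and norms are unnormalized sums. As in \cite{AE}, we use $\mu$ to decide whether trajectories are localized. At $\beta=1$ it equals the uniform distribution $\mu_0$.

Throughout, $C$ denotes positive constants that do not depend on $L$ or on the configuration.

\section{Bounds for a fixed configuration}

We begin with $\beta<1$. The first step is to replace $T$ by a symmetric form, by the transformation that takes scattering matrices to admittances in network theory. Let $K_r(i,j)$ be the weight for entering site $r$ along its bond $i$ and leaving along its bond $j$. This $2d\times2d$ matrix is symmetric. For a function $u$ on undirected bonds, let $u_r$ be the vector of its values around $r$. For $z>0$ such that every $z+K_r$ is positive definite, put
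\[
Q_z(u)=\sum_r u_r\cdot\phi(K_r)\,u_r,\qquad \phi(y)=\frac{z-y}{z+y}.
\]

The number $z$ is an eigenvalue of $T$ exactly when $Q_z$ has a null vector. Indeed, $Th=zh$ means $zh_r^-=K_rh_r^+$, where $h_r^+$ and $h_r^-$ are the values of $h$ on the bonds leaving and entering $r$. For $u=h+\tilde h$ this gives
\[
u_r=h_r^++h_r^-,\qquad \phi(K_r)u_r=h_r^+-h_r^- .
\]
The two ends of a bond contribute opposite differences, so $u$ is a null vector. Conversely, for a null vector $u$ these equations define $h_r^\pm$, the two ends of each bond assign the same values, and $Th=zh$. As $Q_z$ is positive definite for large $z$, it also follows that $Q_z(u)<0$ implies $\Lambda>z$.

Let $u_\alpha(r)$ and $g_\alpha(r)$ be the mean and the difference of the two values of $u_r$ along axis $\alpha$, and let $\bar u=d^{-1}\sum_\alpha u_\alpha$. At a scatterer, $K_r$ has eigenvalue $W$ on constants, $b-a$ on odd vectors, and $a+b-2c$ on even vectors of sum zero. Its contribution to $Q_z$ is therefore
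\begin{equation}
2d\,\phi(W)\,\bar u^2+\tfrac12\phi(b-a)\,|g|^2+2\phi(a+b-2c)\sum_\alpha(u_\alpha-\bar u)^2 .\label{local}
\end{equation}
For $z=We^{-E}$ and $E\to0$, the three coefficients are asymptotic to $-dE$, to $d\Delta$, and to a positive constant. At an empty site $\|K_r\|=1<W$, so the contribution is at least $|u_r|^2/C$.

Suppose that a ball of volume $M^d$ is filled with scatterers. Setting $K_r=0$ outside it can only lower $\Lambda$. Let $u$ be $\varphi(\cdot/M)$ evaluated at the midpoints of bonds, with $\varphi$ smooth and compactly supported in the ball of unit volume. Then $u_\alpha-\bar u=O(M^{-2})$, and for $E=\kappa/M^2$
\[
Q_z(u)=dM^{d-2}\Big[\Delta\int|\nabla\varphi|^2-\kappa\int\varphi^2+o(1)\Big].
\]
Optimizing over $\varphi$ gives, as $M\to\infty$,
\begin{equation}
\psi_L\ge\ln W-(\Delta\lambda_d+o(1))/M^2 .\label{ball}
\end{equation}
In the other direction, suppose that $E=\ln W-\psi_L$ tends to zero. The null vector of $Q_\Lambda$ then satisfies
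\begin{equation}
\Delta\sum_r\hr\,|g|^2\le(1+o(1))E\sum_r\bar u^2,\qquad D(u)\le CE\sum_r\bar u^2,\label{null}
\end{equation}
where $D(u)=\sum_r\big[\,|g|^2+\sum_\alpha(u_\alpha-\bar u)^2+(1-\hr)|u_r|^2\big]$.

\medskip
We turn to $\beta>1$. A \emph{mirror with $k$ ports} is a finite set of scatterers in an otherwise empty coordinate half-space, together with $k$ distinct lattice lines perpendicular to its boundary. Let $R(i,j)$ be the total weight of the trajectories that enter the half-space along line $i$ and leave it along line $j$. The matrix $R$ is symmetric. By (\ref{TP}) its row sums are at most $W$. Let $R_k$ be the supremum of the norm $\|R\|$ over mirrors with $k$ ports, and define
\begin{equation}
\sigma=\min_{k\ge1}\;k\,|\ln R_k| .\label{sigma}
\end{equation}
For $d=1$ only $k=1$ occurs. Since $R_k\le W$ and $R_1\ge b$, the minimum is attained at some $k\le\ln b/\ln W$, and $\sigma\ge|\ln W|$.

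Enclose a mirror, and the points where its ports enter, in a box. A trajectory that leaves the box cannot return to it, so $R$ depends only on the contents of the box. Suppose that a configuration contains this box and its reflected image, with corresponding ports joined by $k$ channels of $n$ empty sites. Start the particle at the entrance of a channel and sum over the $k$ channels. The trajectories with $j$ successive reflections then have total weight $\sum_{i,i'}R^j(i,i')\ge\|R\|^j$. Each lasts at least $jn$ steps. As $T$ is substochastic, their initial pieces of duration $jn$ have at least the same total weight. Letting $j\to\infty$ gives
\begin{equation}
\psi_L\ge n^{-1}\ln\|R\| .\label{channel}
\end{equation}

For the matching upper bound, fix a directed link $e_0$ in the infinite lattice. Consider the trajectories $\Omega=(e_0,e_1,\dots,e_n)$ with $n$ collisions. Let $w(\Omega)$ be the weight and $t(\Omega)$ the sum of the lengths of $e_1,\dots,e_n$. Let $G$ be the set of undirected links that these trajectories can use, and $|G|$ its total length. We claim that for $0<\eta<1$
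\begin{equation}
\sum_\Omega w(\Omega)\,e^{(1-\eta)\sigma t(\Omega)/|G|}\le C(n+1)W^{\eta n},\label{key}
\end{equation}
with $C$ independent of $n$ and $G$.

To prove this, consider the coordinate hyperplanes $H$ that lie midway between lattice planes and meet $G$. Let $k_H$ be the number of links of $G$ that cross $H$. Let $n_H(\Omega)\le n$ be the number of indices $i\ge1$ for which $e_i$ crosses $H$. Then $|G|=\sum_Hk_H$ and $t(\Omega)=\sum_Hn_H$, so by convexity
\[
e^{(1-\eta)\sigma t(\Omega)/|G|}\le\sum_H\frac{k_H}{|G|}\,e^{(1-\eta)\sigma n_H/k_H}.
\]
It is thus enough to bound $\sum_\Omega w(\Omega)e^{(1-\eta)\sigma n_H/k}$ for a single $H$, with $k=k_H$.

The total weight of all $\Omega$ is $W^n$. If $k\ge k_0\equiv\sigma/|\ln W|$, the sum is therefore at most $W^{\eta n}$. Now let $k<k_0$. The end points of the links of $G$ on the two sides of $H$ form two mirrors with $k$ ports. Between consecutive crossings the particle is reflected by one of them. The pieces before the first and after the last crossing each have total weight at most one. Hence the trajectories with $n_H=j$ have total weight at most
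\[
\min\big\{W^n,\ \sqrt k\,e^{-\sigma(j-1)/k}\big\}\le W^{\eta n}\sqrt{k_0}\,e^{\sigma}e^{-(1-\eta)\sigma j/k}.
\]
We used $R_k\le e^{-\sigma/k}$ and $\min(y,y')\le y^\eta y'^{\,1-\eta}$. Summing over $0\le j\le n$ proves (\ref{key}).

\section{Approach to the thermodynamic limit}

We now combine these bounds with the statistics of the configurations. Put
\[
M_0=\left(\frac{d\ln L}{|\ln\rho|}\right)^{1/d},\qquad N_0=\frac{d\ln L}{|\ln(1-\rho)|}.
\]

The lower bounds come first. Consider a filled ball of volume $(1-\eta)M_0^d$, or a fixed pair of mirrors joined by $k$ channels of $\lfloor(1-\eta)N_0/k\rfloor$ sites. Either pattern occurs at a given place with probability $V^{-1+\eta+o(1)}$, and there is room for $V/(C\ln L)$ disjoint copies. So the pattern occurs, except with probability at most $\exp(-V^{\eta/2})$. We insert this in (\ref{ball}) and (\ref{channel}), take $\eta$ small, and choose a nearly optimal mirror. This gives the lower bounds in (\ref{res1}) and (\ref{res2}).

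For the upper bound at $\beta>1$, fix $\eta$ and then fix $n$ so that the right side of (\ref{key}) is at most one. Each set $G$ is connected and has at most $n_1=(2d)^{n+1}$ links. With probability tending to one, no line contains $2N_0$ consecutive empty sites. There are then at most $CVN_0^{n_1}$ possible positions and shapes for $G$, and none winds around the torus. Two links share at most one empty site, so a given $G$ requires at least $|G|-n_1-n_1^2$ empty sites. The probability that some $G$ has $|G|>(1+\eta)N_0$ is therefore at most
\[
CVN_0^{n_1}(1-\rho)^{(1+\eta)N_0}+o(1)\to0 .
\]

Suppose that there is no such $G$, and that $\psi_L>-(1-\eta)\sigma/[(1+\eta)N_0]$. Then (\ref{key}) gives $\sum_\Omega w(\Omega)\Lambda^{-t(\Omega)}<1$ for every $e_0$. Write $h(e)$ for the value of $h$ on the last bond of a directed link $e$. The eigenvalue equation gives
\[
h(e_0)=\sum_\Omega w(\Omega)\Lambda^{-t(\Omega)}h(e_n).
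\]
Choosing $e_0$ to maximize $h(e_0)$ shows that $h=0$, which is impossible. Since $\eta$ is arbitrary, (\ref{res2}) follows.

For the upper bound at $\beta<1$ we must exclude large regions that are nearly full. Let $U\subset\mathbb R^d$ be a finite union of boxes with rational corners, of volume greater than $1+\eta$, with $\eta>0$ rational. By the binomial large deviation bound there is an $\eta'>0$, independent of $U$, such that the fraction of empty sites in $M_0U$ is below $\eta'$ with probability at most $V^{-1-\eta/2}$ for large $L$. With probability tending to one this happens for no lattice translate of $M_0U$. There are countably many pairs $(\eta,U)$. By a diagonal choice we obtain sets of \emph{typical} configurations, of probability tending to one, on which each pair is excluded for all large $L$.

Suppose that $M_0^2E\to\kappa<\Delta\lambda_d$ along a sequence of typical configurations. Fix a large $n$. Let $\chi_j$ be the lattice translates of a smooth bump of diameter $nM_0$, normalized by $\sum_j\chi_j(r)^2=1$, and evaluate them on bonds at the midpoints. The null vector $u$ obeys
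\[
\sum_{j,r}|(\chi_ju)_r-\chi_j(r)u_r|^2\le C(nM_0)^{-2}\sum_r\bar u^2 .
\]
Use the triangle inequality and (\ref{null}) to sum the forms over $j$. It follows that one of the functions $\chi_ju$, which we again call $u$, has $\bar u\not\equiv0$ and
\begin{equation}
\Delta\sum_r\hr\,|g|^2+\frac{D(u)}n\le\frac{\kappa+C/n}{M_0^2}\sum_r\bar u^2 ,\label{cut}
\end{equation}
with $C$ independent of $n$.

Shift its support to the origin, divide lengths by $M_0$, and normalize $\bar u$ in $L^2(\mathbb R^d)$. If $\mathbf e_\alpha$ is the unit vector of axis $\alpha$, then
\[
u_\alpha(r+\mathbf e_\alpha)-u_\alpha(r)=\tfrac12\,[g_\alpha(r)+g_\alpha(r+\mathbf e_\alpha)].
\]
So $D(u)$ controls the lattice gradient of $\bar u$. By Rellich's theorem, along a subsequence, $\bar u$ and all $u_\alpha$ converge in $L^2$ to a normalized $\varphi\in H^1$ of compact support. Moreover $M_0g$ converges weakly to $\nabla\varphi$.

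The last term of $D$ gives $\int(1-\hr)\varphi^2\to0$. Hence $\hr\to1$ in measure on the set $O=\{\varphi\ne0\}$. If $O$ had volume greater than one, approximating it by a set $U$ would contradict typicality. Its volume is thus at most one, and the Faber--Krahn inequality gives $\int|\nabla\varphi|^2\ge\lambda_d$. On the other hand $M_0\hr g\to\nabla\varphi$ weakly on $O$, and $\nabla\varphi=0$ almost everywhere outside $O$. So (\ref{cut}) gives $\Delta\int|\nabla\varphi|^2\le\kappa+C/n$, a contradiction for large $n$.

Opening the system can only lower $\Lambda$, and it does not affect (\ref{ball}) or (\ref{channel}). We conclude that \emph{for every $d\ge1$ and every fixed $\beta\ne1$, equations (\ref{res1}) and (\ref{res2}) hold for closed and for open systems, with $o(1)$ tending to zero in probability.} For closed systems they also hold for the average over configurations. This is because $\psi_L$ lies between $0$ and $\ln W$, and the lower bounds fail only with the very small probability found above.

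\section{Balls, channels and MRW's}

For $\beta<1$ the lower bound of \cite{ABED} has $d\pi^2$ in place of $\lambda_d$. It is therefore sharp for $d=1$, in agreement with \cite{AE}, and in no other dimension. For instance $\lambda_2\simeq18.17$ against $19.74$, and $\lambda_3\simeq25.65$ against $29.61$.

The proof of (\ref{res1}) used only one property of empty sites, namely $\|K_r\|<W$. For any type of scatterer, $\|K_r\|$ equals its own value of $W$. Consequently (\ref{res1}) \emph{holds for an MRW at every $\beta$ at which one type has strictly the largest $W$}, provided this type has $p,q,s>0$. The quantities $W$, $\Delta$ and $\rho$ then refer to that type.

For $\beta>1$ the lower bound of \cite{ABED} has $|\ln b|$ in place of $\sigma$. Two scatterers in a row already give $R_1\ge b+a^2b$, so that bound is never sharp.

In one dimension, adding a scatterer in front of a mirror changes $R$ into $b+a^2R/(1-bR)$, as in Stokes' problem of a pile of plates. Starting from $R=0$, the iterates increase to the smaller fixed point. Hence
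\begin{equation}
\cosh\sigma=\frac{1+b^2-a^2}{2b}\qquad(d=1).
\end{equation}
As $\beta\downarrow1$ this gives $\sigma\simeq[2(1-W)p/q]^{1/2}\to0$, whereas $|\ln b|$ tends to $|\ln q|$.

For $d\ge2$ the constant can be obtained to any accuracy by a finite search. Trajectories with more than $n$ collisions contribute at most $W^n$ to $\|R\|$. The others visit a bounded number of scatterers, and their weights depend only on the ordering of the coordinates of these scatterers and of the ports.

At large $\beta$ the optimal $k$ can be identified. Two adjacent scatterers, one on each port, give $R_2\ge c^2$. For $W\le1/2$, the trajectories in a mirror that contain a reversal have total weight at most $b/(1-W)$. Those with at least $j$ deflections have total weight at most $[2dc/(1-W)]^j$. To turn back without a reversal takes two deflections. To do so along the line of entry takes at least four deflections. It also takes at least five collisions, since the first and last occur at the same scatterer and the loop between them has at least three other corners. Therefore
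\[
R_k\le C(b+c^2),\qquad R_1\le C(b+c^4W),
\]
with $C$ depending only on $d$. Since $W\to0$ as $\beta\to\infty$, we obtain
\begin{equation}
\sigma=\beta\min\{|\ln q|,\,4|\ln s|\}+O(1)\qquad(d\ge2).
\end{equation}
The same bounds show that for large $\beta$ the unique minimizer in (\ref{sigma}) is $k=1$ if $q>s^4$, and $k=2$ if $q<s^4$. In the second case two channels of half the maximal length give a higher pressure than the longest empty segment, whatever mirrors are placed at its ends.

\section{The delocalization region}

We now let $\beta$ tend to one as $L\to\infty$, in the closed LLG. Let $\theta=\max\{0,2-d/2\}$, and let $\delta_L=\frac12\|\mu-\mu_0\|_1$. If $\delta_L\to0$, the trajectories fill the lattice uniformly. If $\delta_L\to1$, they spend almost all their time in a vanishing fraction of it. The goal of this and the next two sections is the following statement. \emph{There is a constant $C_0$ such that, in probability,}
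\begin{align}
\delta_L&\to0&&\text{if }\ |1-\beta|\le L^{-\theta}(\ln L)^{-C_0},\quad d\ge1,\label{ext}\\
\delta_L&\to1&&\text{if }\ L^{-\theta}(\ln L)^{C_0}\le|1-\beta|\le(\ln L)^{-C_0},\quad d\le3.\label{loc}
\end{align}

Put $\epsilon=|\ln W|$, which is of order $|1-\beta|$, and $\ell=\lceil\ln^2L\rceil$. Constants are now uniform for $\beta$ near one. The letter $A$ denotes factors $(\ln L)^C$, which may change from line to line. The constant $C_0$ is chosen last.

Let $\nabla f(r)$ be the maximum minus the minimum of $f$ over the $4d$ directed bonds touching $r$. Let $S_Mf(r)$ be the mean of $f$ over the states at the sites of $r+[0,M)^d$. Summing along lattice paths gives
\begin{equation}
\|f-S_Mf\|_j\le CM\|\nabla f\|_j\qquad(j=1,2),\label{poinc}
\end{equation}
and the same for the adjoint of $S_M$. We also use $\|\nabla(f^2)\|_1\le C\|f\|_2\|\nabla f\|_2$.

Call a configuration \emph{regular} if the following three conditions hold.
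\begin{itemize}
\item Any $\ell$ consecutive sites of a line include a scatterer.
\item For each $r$ and each $\alpha\ne\alpha'$ there is a $j\in[1,\ell]$ such that $r+j\mathbf e_\alpha$, $r+j\mathbf e_{\alpha'}$ and $r+j\mathbf e_\alpha+j\mathbf e_{\alpha'}$ are occupied.
\item $\|S_M\hr-\rho\|_\infty\le M^{-d/2}\ln L$ for all $M\le L$.
\end{itemize}
By independence and Hoeffding's inequality, the probability of regularity tends to one. From now on we assume it. The first two conditions imply that any two states touching a common site are joined by an allowed trajectory of at most $C\ell$ steps. Hence $T$ is irreducible, and
\begin{equation}
\|\nabla f\|_2^2\le A\,\E(f),\qquad
\E(f)\equiv\langle f,(1-P)f\rangle=\tfrac12\sum_{x,x'}P(x,x')[f(x)-f(x')]^2 .\label{dir}
\end{equation}

Next write $\hr-\bar\rho$ as a sum of the terms $(S_n-S_{2n})(\hr-\bar\rho)$ over dyadic $n\le M/2$, plus a remainder. The operator $S_{2n}$ is $S_n$ followed by an average of shifts of length at most $dn$. Moving these shifts onto $f$ and using the third condition gives, for $1\le M\le L$,
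\begin{equation}
|\langle\hr-\bar\rho,f\rangle|\le A\big[(1+M^{1-d/2})\|\nabla f\|_1+M^{-d/2}\|f\|_1\big].\label{noise}
\end{equation}
For $M=L$ the last term can be dropped, by (\ref{poinc}), because $f$ can be replaced by $f-S_Lf$.

The eigenvalue equation reads $Ph=e^{\psi_L-v\hr}h$. Jensen's inequality gives $\psi_L-v\hr\ge P\ln h-\ln h$, and summing over states gives $\psi_L\ge v\bar\rho$. Therefore, for any $f$,
\begin{equation}
\langle1-e^{\psi_L-v\hr},f^2\rangle\le\langle v\hr-\psi_L,f^2\rangle\le v\langle\hr-\bar\rho,f^2\rangle .\label{form}
\end{equation}
For $f=h$ the left side is $\E(h)$. Using (\ref{noise}) with $M=L$, and then with $M=\epsilon^{-2/3}$, we find
\begin{align}
\|\nabla h\|_2&\le A\epsilon(1+L^{1-d/2})\|h\|_2,\label{grad1}\\
\|\nabla h\|_2&\le A\epsilon^{2/3}\|h\|_2\qquad(L^{-3/2}\le\epsilon\le1).\label{grad2}
\end{align}
For $d\le2$, (\ref{poinc}) and (\ref{grad1}) give $\|h-S_Lh\|_2\le A\epsilon L^\theta\|h\|_2$. By (\ref{mu}) this proves (\ref{ext}) for $d=1,2$.

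\section{Extended states for $d\ge3$}

In higher dimensions (\ref{grad1}) is not sufficient. We estimate instead the response of $h$ to changes of the configuration, as is done in stochastic homogenization \cite{GO}. Keep $P$ fixed, and let $v$ in (\ref{TP}) range over $[-\epsilon,\epsilon]$. Normalize $h$ to have mean one. Let $\mathcal G_v$ be the set of regular configurations with $\|h-1\|_\infty\le1/2$. We show that on almost all of $\mathcal G_v$ this bound improves to $3/\ln L$, and then use continuity in $v$.

The first step is to reduce the problem to local averages. For every $f$,
\begin{equation}
\|f\|_\infty\le2\|S_Mf\|_\infty+AM^2\|(1-P)f\|_\infty .\label{sup}
\end{equation}
This follows from a standard entropy argument. Let $\pi_t$ be row $x$ of $e^{t(P-1)}$. Its entropy is at most $\ln(2dV)$ and grows at a rate of at least $2\E(\sqrt{\pi_t})$. So for any $t_0$ there is a $t\le t_0$ with $\|\nabla\pi_t\|_1\le At_0^{-1/2}$. By (\ref{poinc}),
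\begin{align*}
|f(x)|&\le|f(x)-\langle\pi_t,f\rangle|+|\langle\pi_t,f-S_Mf\rangle|+\|S_Mf\|_\infty\\
&\le t_0\|(1-P)f\|_\infty+AMt_0^{-1/2}\|f\|_\infty+\|S_Mf\|_\infty .
\end{align*}
The choice $t_0=4A^2M^2$ gives (\ref{sup}).

Next fix a configuration in $\mathcal G_v$ and a site $r_0$. Write $S_Mh(r_0)=\langle\nu,h\rangle$, where $\nu$ is the uniform distribution on the cube. Put $X=\langle\nu,h\rangle-1$ and $\kappa=\nu-\langle\nu,h\rangle\mu_0$. Then $\langle\kappa,h\rangle=0$, $\|\kappa\|_1\le C$ and $\|\kappa\|_\infty\le CM^{-d}$. We construct a row vector $g$ with $g(\Lambda-T)=\kappa$.

The reversed chain $P^*(x',x)=\tilde h(x)T(x,x')/[\Lambda\tilde h(x')]$ has invariant measure $h\tilde h$, which lies between $1/4$ and $9/4$. Its Dirichlet form is comparable to $\E$. The function $f_0=\kappa/(\Lambda\tilde h)$ has mean zero in this measure, and
\[
g=\tilde h\int_0^\infty f_t\,dt,\qquad f_t=e^{t(P^*-1)}f_0,
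\]
is a solution. By (\ref{poinc}) and (\ref{dir}), functions of mean zero satisfy $\|f\|_2^2\le AL^2\E(f)$, and $\|f\|_2\le An\E(f)^{1/2}+Cn^{-d/2}\|f\|_1$ for all $n>0$. Optimizing over $n$ gives the Nash inequality $\|f\|_2^{2+4/d}\le A\E(f)\|f\|_1^{4/d}$. By Nash's argument, which does not require reversibility \cite{Nash}, the centered semigroup and its adjoint have norm at most $At^{-d/4}$ from $\ell^1$ to $\ell^2$. Combining these two bounds with the spectral gap and the maximum principle gives
\[
\|f_t\|_1\le C,\qquad \|f_t\|_\infty\le A\min\big\{M^{-d},\,t^{-d/2}e^{-t/(AL^2)}\big\}.
\]
We integrate over $t$, using $\|f_t\|_2^2\le\|f_t\|_1\|f_t\|_\infty$, and obtain
\[
\|g\|_\infty\le AM^{2-d},\qquad \|g\|_2\le AL^\theta .
\]
The vector $g_1=ge^{v\hr}$ satisfies $\E(g_1)=\langle1-e^{\psi_L-v\hr},g_1^2\rangle+\langle\kappa,g_1\rangle$. By (\ref{form}) and (\ref{noise}), the first term is at most $A\epsilon\|g_1\|_2\|\nabla g_1\|_2$. Hence
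\[
\|\nabla g\|_2\le A(\epsilon L^\theta+M^{1-d/2}).
\]

Now let primes refer to any other configuration in $\mathcal G_v$. Choose $\gamma$ so that $g-\gamma\tilde h$ is orthogonal to $h'$; then $|\gamma|\le CV^{-1/2}\|g\|_2$. This vector solves the same equation as $g$. Since $(\Lambda-T)h'=(T'-T)h'+(\Lambda-\Lambda')h'$, we have the identity
\begin{equation}
X'-X=\langle\kappa,h'\rangle=\langle g-\gamma\tilde h,\,(T'-T)h'\rangle .\label{resp}
\end{equation}
The matrix $T'-T$ has one block for each site at which the configurations differ. The entries of a block are bounded, and its column sums are $O(\epsilon)$. So $|X'-X|$ is at most the sum over these sites of
\[
\xi_r=C\Big[\nabla g(r)+\epsilon\max_{x\text{ at }r}|g(x)|+V^{-1/2}\|g\|_2\,(\nabla h(r)+\epsilon)\Big].
\]
These numbers depend on the unprimed configuration only. With (\ref{grad1}) we get $\|\xi\|_2\le A(\epsilon L^\theta+M^{1-d/2})$. Take $M$ to be a large power of $\ln L$, and then take $C_0$ large. We obtain $\|\xi\|_2\le(\ln L)^{-2}$.

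We use Talagrand's convex distance inequality \cite{Tal} in the following form. Let $\mathcal A$ and $\mathcal B$ be events for a product measure. Suppose that each point of $\mathcal B$ has weights $\xi_r\ge0$, with $\|\xi\|_2\le\zeta$, in which its weighted Hamming distance from $\mathcal A$ is at least $y$. Then $\Prob(\mathcal A)\Prob(\mathcal B)\le e^{-y^2/4\zeta^2}$.

Take $\mathcal A=\mathcal G_v\cap\{X\le0\}$ and $\mathcal B=\mathcal G_v\cap\{X\ge1/\ln L\}$. The set $\mathcal G_v$ is translation invariant, and the sum of $X$ over $r_0$ vanishes. Hence $\Prob(\mathcal A)\ge\Prob(\mathcal G_v)/V\ge\Prob(\mathcal B)/V$, and so $\Prob(\mathcal B)^2\le Ve^{-(\ln L)^2/4}$. The same holds for $-X$. We sum over $r_0$ and apply (\ref{sup}) to $h-1$, for which $\|(1-P)h\|_\infty\le C\epsilon$. For large $C_0$ and $L$ the result is
\begin{equation}
\Prob\big(\mathcal G_v\cap\{\|h-1\|_\infty>3/\ln L\}\big)\le e^{-(\ln L)^2/10}.\label{gap}
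\end{equation}

Finally, (\ref{resp}) also holds when $\nu$ is a point mass and the primes refer to another value $v'$. It gives $\|h'-h\|_\infty\le L^C|v'-v|$ on $\mathcal G_v\cap\mathcal G_{v'}$. With probability tending to one, the event in (\ref{gap}) occurs at no point of a grid of spacing $L^{-C-1}$ containing $v=0$. The vector $h$ is continuous in $v$ and equals one at $v=0$. Suppose that, moving away from $v=0$, we reach a first value with $\|h-1\|_\infty=1/2$. At the preceding grid point this norm is at most $3/\ln L$, which contradicts the Lipschitz bound. So the configuration lies in $\mathcal G_v$ for $v=\ln W$, and (\ref{gap}) at this value proves (\ref{ext}).

\section{Localized states for $d\le3$}

The mechanism behind (\ref{loc}) is that of Imry and Ma \cite{IM}, and it underlies the heuristic argument of \cite{BD}. Density fluctuations of size $L^{-d/2}$ shift the pressure of a macroscopic box by $\epsilon L^{-d/2}$, while confinement to the box costs only $L^{-2}$. We show first that an extended state forces two disjoint boxes to have almost equal pressures, and then that this is unlikely.

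A \emph{density} is a function $m\ge0$ on undirected bonds that is constant along each link. An example is $\mu$. Let $|m_r|$ be the sum of $m$ over the bonds at $r$, and let $|m|=\sum_r|m_r|$. With $K$ the matrix of a scatterer, define
\[
J(m)=\sum_r\hr(r)\big[v|m_r|-\Gamma(m_r)\big],\qquad
\Gamma(m_r)=\min_F\sum_{i,j}F_{ij}\ln\frac{F_{ij}}{m_r(i)K(i,j)/W}\ge0 .
\]
The minimum is over nonnegative matrices $F$ with row sums and column sums $m_r$. A choice of such matrices at all scatterers, with straight passage at the empty sites, is a stationary flow $F(x,x')$. For such a flow the terms in $\ln h$ cancel, which gives the usual variational principle:
\begin{equation}
\psi_L|m|-J(m)=\min_F\sum_{x,x'}F(x,x')\ln\frac{F(x,x')}{m(x)P^h(x,x')}\ge0 .\label{var}
\end{equation}

We need one trial matrix. Let $\Pi$ be stochastic, with diagonal entries at least $1/C$ and invariant vector $y$. Let $\chi_i\ge0$ be numbers with minimum $\chi_*$. Then
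\[
F_{ij}=\chi_*^2\,y_i\Pi_{ij}+(\chi_i^2-\chi_*^2)\,y_i\delta_{ij}
\]
has row and column sums $\chi_i^2y_i$. Bounding relative entropy by the chi-square distance gives
\begin{equation}
\sum_{i,j}F_{ij}\ln\frac{F_{ij}}{\chi_i^2y_i\Pi_{ij}}\le C\sum_iy_i(\chi_i-\chi_*)^2 .\label{trial}
\end{equation}
With $\Pi=K/W$ and $y=1$ this shows that $\Gamma(m_r)\le C[\nabla\sqrt m(r)]^2$. We may also take for $\Pi$ the block of $P^h$ at a scatterer, with $y=\mu_r$. Indeed, the trajectory from $\bar x$ to the far end of its link and back gives $h(\bar x)\ge be^{-2\ell\epsilon}h(x)$, so that $P^h(x,\bar x)\ge1/C$.

For a box $B$, let $\psi_B$ be the supremum of $J(m)/|m|$ over densities supported on bonds with both ends in $B$. It depends only on the scatterers in $B$, and $\psi_B\le\psi_L$.

Suppose that $\delta_L\le1-\eta$ for a fixed $\eta>0$. Then $\sum_r\min(|\mu_r|,1/V)\ge\eta$. Cut the torus into $n^d$ nearly equal cells. At least $\eta n^d/4$ of them contribute $\eta_1\equiv\eta n^{-d}/2$ or more to this sum. Enlarge each cell to a box by adding the cells around it. If $n$ is large, depending only on $\eta$ and $d$, two of the contributing cells give disjoint boxes $B$ and $B'$.

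Take a cutoff $0\le\chi\le1$ that is constant on links, is supported in $B$, equals one on the bonds touching the central cell, and has $\nabla\chi\le C\ell/L$. It can be obtained by evaluating a Lipschitz function at the midpoints of links. For $m=\chi^2\mu$, (\ref{var}) and (\ref{trial}) give $J(m)\ge\psi_L|m|-C\ell^2/L^2$, while $|m|\ge\eta_1$. The same holds in $B'$. Hence $\psi_B$ and $\psi_{B'}$ both lie in $[\psi_L-\gamma,\psi_L]$, where now $\gamma=\ell^3/L^2$.

Since $\sqrt{h\tilde h}$ lies between $h$ and $\tilde h$, we have $\nabla\sqrt{h\tilde h}\le\nabla h$. Also $\|h-\tilde h\|_2\le C\|\nabla h\|_2$, so $\langle h,\tilde h\rangle\ge\|h\|_2^2/2$ by (\ref{grad2}). Using (\ref{grad2}) again, and $1/L\le\epsilon^{2/3}$, we get $\|\nabla\sqrt m\|_2\le A\epsilon^{2/3}$. The function $f(r)=\min(|m_r|,1/V)$ therefore has $\|\nabla f\|_1\le A\epsilon^{2/3}$. Now (\ref{noise}) with $M=\epsilon^{-2/3}$ gives $|\langle\hr-\bar\rho,f\rangle|\le A\epsilon^{1/3}$.

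Call a site \emph{unfavorable} if it is empty and $v>0$, or if it is occupied and $v<0$. Put $\eta_2=\frac12\eta_1\min(\rho,1-\rho)$. For a number $z$, let $\mathcal A_z$ be the following event, which concerns $B$ alone: $\psi_B\le z+\gamma$, no line in $B$ has $\ell$ consecutive empty sites, and some density $m$ in $B$ with $|m|\le1$ satisfies
\begin{equation}
J(m)-z|m|\ge-\gamma,\qquad \|\nabla\sqrt m\|_2^2\le\epsilon^{5/4},\qquad
\sum_{r\text{ unfavorable}}\min(|m_r|,1/V)\ge\eta_2 .\label{event}
\end{equation}
We have shown that $\mathcal A_z$ occurs for $z=\psi_{B'}$, and that $|z|\le2\epsilon$. This value is independent of the scatterers in $B$, and the number of pairs $B,B'$ is bounded. It remains to prove that $\Prob(\mathcal A_z)\to0$ uniformly in $|z|\le2\epsilon$.

We do so by a perturbation that barely changes the distribution of the disorder, an idea used for general fluctuation bounds in \cite{Ch}. We may regard all sites outside $B$ as occupied. Starting from a random configuration $\omega_0$, construct $\omega_1,\dots,\omega_N$, with $N$ fixed. At each step, change each unfavorable site of $B$ independently with probability $\tau=V^{-1/2}/\ln L$. Each $\omega_i$ has independent sites, with a density within $N\tau$ of $\rho$. Since $\tau^2V\to0$, its law differs from that of $\omega_0$ by $o(1)$ in total variation.

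Suppose that $\omega_i$ and $\omega_j$, with $i<j$, both lie in $\mathcal A_z$. Let $m$ satisfy (\ref{event}) for $\omega_i$, chosen as a function of $\omega_i$. Let $Y$ be the set of changed sites. On each link of $\omega_j$ replace $m$ by its minimum over that link. This gives a density $m'\le m$ for $\omega_j$, which differs from $m$ only on links passing through a site $y\in Y$.

Let $D_y$ be the sum of $\nabla\sqrt m$ over the sites within distance $3\ell$ of $y$. On a link through $y$ we have $m-m'\le2D_y(|m_y|^{1/2}+D_y)$. At the ends of such a link, and at a new scatterer $y$, we have $\Gamma(m'_r)\le CD_y^2$. Each changed site raises the term $v\sum_r\hr|m_r|$ by $\epsilon|m_y|$. Writing $J'$ for the functional of $\omega_j$, we obtain
\begin{equation}
2\gamma\ge[J'(m')-z|m'|]-[J(m)-z|m|]\ge\epsilon\sum_{y\in Y}|m_y|-A\sum_{y\in Y}\big(\epsilon|m_y|^{1/2}D_y+D_y^2\big).\label{gain}
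\end{equation}

Given $\omega_i$, the set $Y$ contains each unfavorable site of $B$ independently, with a probability between $\tau$ and $N\tau$. The sum of $\min(|m_y|,1/V)$ over $Y$ thus has mean at least $\tau\eta_2$ and variance at most $N\tau/V$. By Chebyshev's inequality, the first term on the right of (\ref{gain}) exceeds $\epsilon\tau\eta_2/2$ with probability tending to one. By (\ref{event}), the subtracted term has mean at most $A\tau\epsilon^{5/4}=o(\epsilon\tau)$. Finally $\gamma=o(\epsilon\tau)$ in the range (\ref{loc}). So (\ref{gain}) fails with probability tending to one.

The $N+1$ events $\{\omega_i\in\mathcal A_z\}$ therefore have equal probabilities up to $o(1)$, and their pairwise intersections have probability $o(1)$. It follows that $\Prob(\mathcal A_z)\le1/(N+1)+o(1)$, uniformly in $z$. As $N$ is arbitrary, this proves (\ref{loc}).

\section{Conclusion}

We end with some comments on the scope of these results.

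1) In \cite{ABED} it was conjectured that for $d>1$ a convex cluster of scatterers determines the pressure. Equation (\ref{res1}) confirms this for the leading correction, provided clusters are ranked by their lowest Dirichlet eigenvalue. To that order the largest filled ball suffices.

2) The onset of localization is hardly visible in the pressure. For regular configurations and $\epsilon\ge L^{-3/2}$, equations (\ref{noise}), (\ref{form}) and (\ref{grad2}) give $0\le\psi_L-\bar\rho\ln W\le A\epsilon^{4/3}$. The mean field value is thus correct to leading order throughout the range (\ref{loc}), although the trajectories are localized there. The estimate in \cite{ABED} missed this range because it took the cost of a small density fluctuation to be linear in its amplitude, whereas it is quadratic.

3) We have not determined the powers of $\ln L$ in the width of the delocalization region. For $d\ge4$, (\ref{ext}) is a lower bound on the width, compatible with the logarithmic estimates of \cite{ABED}. The optimal mirrors for $d\ge2$ are not known in closed form. MRW's in which several types share the largest $W$, and the continuous Lorentz gas, are not covered by our proofs.

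\end{document}
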